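# A short proof that convex position maximizes the number of $k$-holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer et al. proved that, for $n\ge 2(k-1)!\binom k4+k-1$, the number of empty simple $k$-gons spanned by $n$ points is maximized by points in convex position. We prove this for all $n\ge k!/2+k-1$, using one parity observation and one count of ordered $k$-tuples. A supplement, not needed for that proof, shows that the true threshold is polynomial in $k$.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane, no three collinear. A *$k$-hole* is a simple polygon, not necessarily convex, with $k$ vertices in $S$ and no point of $S$ in its interior. A vertex is *reflex* if its interior angle exceeds $\pi$. A set in convex position has exactly $\binom nk$ $k$-holes.

**Previous results.** Convex position was shown to maximize the number of $4$-holes for $n\ge9$ in [2], and the number of $5$-holes for large $n$ in [3]. The general case was conjectured in [2]. It is the main theorem of Aichholzer, Fabila-Monroy, González-Aguilar, Hackl, Heredia, Huemer, Urrutia, Valtr and Vogtenhuber.

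> **Theorem** [1, Theorem 5]. For $k\ge4$ and $n\ge 2(k-1)!\binom k4+k-1$, the number of $k$-holes is maximized by $n$ points in convex position.

I know of no other proof for general $k$, and of no better threshold.

**What is new.** We obtain this theorem from an inequality that holds for every $n\ge k$.

**Theorem 1.** *Let $n\ge k\ge4$. If $S$ has $c$ convex and $d$ non-convex $k$-holes, then*

$$k!\,c+2(n-k+1)\,d\;\le\;k!\binom nk. \tag{1}$$

*In particular, if $n\ge k!/2+k-1$, then $c+d\le\binom nk$.*

Since $2(k-1)!\binom k4=\binom{k-1}3\cdot k!/2$, this contains the theorem of [1] for every $k\ge4$ and improves it for every $k\ge5$.

The idea of deleting a reflex vertex and recovering it from emptiness comes from [1]. There, the remaining polygon must be simple. Here it may cross itself, so any reflex vertex can be deleted, and a parity rule recovers it. The same rule distinguishes convex from non-convex holes, so both kinds are counted at once.

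Section 2 is the entire proof. Section 3 compares it with the original, and Section 4 is the supplement.

## 2. The proof

Rotate $S$ so that no two of its points lie on a vertical line. A closed polygonal line, possibly self-crossing, *encloses* a point $x$ if $x$ is not on it and the upward ray from $x$ crosses an odd number of its edges. (All rays used below miss the vertices.) This is the usual even–odd rule: a simple polygon encloses exactly its interior points, and no closed line encloses a point outside its convex hull.

**Lemma.** *Let $H=p_1\dots p_m v$ be a hole in which $v$ is reflex. Then the closed line $Q=p_1\dots p_mp_1$ encloses $v$, and every other point of $S$ that it encloses is closer than $v$ to the line $p_1p_m$.*

*Proof.* Let $\Delta$ be the triangle $p_1vp_m$. Modulo 2, the edges of $Q$ are those of $H$ plus those of $\Delta$. So a point on none of these edges is enclosed by $Q$ if and only if it lies in exactly one of $H$ and $\Delta$.

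Since $v$ is reflex, the points just above $v$ lie in exactly one of $H$ and $\Delta$. Hence $Q$ encloses them, and also $v$, which is not on $Q$. Any other point of $S$ enclosed by $Q$ lies outside $H$, because $H$ is empty. It therefore lies inside $\Delta$, and is closer than $v$ to the line $p_1p_m$. ∎

*Proof of Theorem 1.* There are $k!\binom nk$ ordered $k$-tuples of distinct points of $S$. Assign tuples to $k$-holes as follows.

* A convex hole receives the $k!$ orderings of its vertices.
* For a non-convex hole, fix any reflex vertex $v$ and write the hole as $p_1\dots p_{k-1}v$, in either of the two directions. It receives all tuples $(p_1,\dots,p_{k-1},w)$ with $w\in S\setminus\{p_1,\dots,p_{k-1}\}$. These are $2(n-k+1)$ tuples in total.

To prove (1), it suffices to show that an assigned tuple determines its hole. Join its first $k-1$ entries, in order, into a closed line $Q$.

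If the hole is convex, then $Q$ encloses no point of $S$, since its convex hull contains no further point of $S$. The hole is then the convex hull of the tuple. If the hole is non-convex, then by the Lemma $Q$ does enclose a point of $S$. The hole is then $p_1\dots p_{k-1}v$, where $v$ is the enclosed point of $S$ farthest from the line $p_1p_{k-1}$.

This proves (1). If $n\ge k!/2+k-1$, then $2(n-k+1)\ge k!$, so $c+d\le\binom nk$. ∎

## 3. Comparison and consequences

The proof in [1] has five steps.

1. It finds a reflex vertex whose deletion leaves a simple polygon, by triangulating a pocket of the hole and applying the two-ears theorem.
2. It recovers that vertex using a geodesic inside the smaller polygon.
3. For each non-empty triangle, it bounds the number of non-convex holes having the corners of that triangle as extreme points.
4. It bounds from below the number of $k$-sets that are not convex holes, by double counting against non-empty triangles.
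5. It compares the two resulting binomial expressions.

Section 2 needs no counterpart of step 1 and replaces step 2 by parity. It replaces steps 3–5 by the fact that no tuple is assigned twice.

Inequality (1) also has two immediate consequences.

* **Uniqueness.** If $n>k!/2+k-1$, then $c+d=\binom nk$ forces $d=0$ and $c=\binom nk$. Every $k$-subset is then in convex position, and hence so is $S$.
* **Non-convex holes.** For all $n\ge k$ we have $d\le\frac12\,n(n-1)\cdots(n-k+2)$. This is half the bound proved separately in [1, Theorem 7]. For $k=4$ it is asymptotically tight, since there are sets with $n^3/2-O(n^2\log n)$ non-convex $4$-holes [2].

## 4. Supplement: the threshold is polynomial

The authors of [1] ask for which $k$ convex position stops being optimal. Their results place the change between order $\log n/\log\log n$ and order $n$. With more work, the Lemma narrows this gap. I have not tried to optimize the exponent in (a).

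**Theorem 2.**

(a) *If $k\ge4$ and $n\ge k^{140}$, then $S$ has at most $\binom nk$ $k$-holes.*

(b) *If $k\ge12$ and $n$ is even with $k\le n<k^2-k$, then some $n$-point set has more than $\binom nk$ $k$-holes.*

For (a) we delete many reflex vertices at once. We use a convex decomposition as in Hertel and Mehlhorn [7], and Fisk's three-colouring argument [6]. We also need the following form of the known principle that disjoint planar convex sets can be separated by few lines (see [4, 5]).

**Claim.** *Among any $m\ge1$ non-empty subsets of $S$ with pairwise disjoint convex hulls, one can be cut out of their union by intersecting with its own vertical strip and five half-planes.*

Here the vertical strip of a set is the smallest closed vertical strip containing it.

*Proof.* Call two of the sets *neighbours* if their hulls are consecutive along some vertical line. Sweep a vertical line from left to right. A hull creates at most two new neighbouring pairs when it appears, and at most one when it disappears. The first appearance creates none. So there are fewer than $3m$ pairs, and some set $R$ has at most five neighbours.

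For each neighbour, take a half-plane containing $R$ and missing the hull of that neighbour. Let $p$ be a point of another set lying in the strip of $R$. Move vertically from $\operatorname{conv}R$ to $p$. The first other hull we meet belongs to a neighbour. By then we have left the corresponding half-plane, so that half-plane misses $p$. ∎

*Proof of Theorem 2(a).* Call $A\subseteq S$ *occupied* if the interior of $\operatorname{conv}A$ contains a point of $S$. Let $b_j$ be the number of occupied $j$-sets. Then $c=\binom nk-b_k$, so we must show $d\le b_k$.

Supersets of occupied sets are occupied, so $(n-j)b_j\le(j+1)b_{j+1}$. Therefore

$$b_{k-t}\le\Big(\frac{k}{n-k+1}\Big)^t b_k.$$

We will encode each non-convex $k$-hole by an integer $t\ge1$, an occupied $(k-t)$-set $A$, and one of $k^{138t}$ words. This suffices, because $n-k+1\ge2k^{139}$ then gives

$$d\le b_k\sum_{t\ge1}\Big(\frac{k^{139}}{n-k+1}\Big)^t\le b_k.$$

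Let $H$ be a $k$-hole with $r\ge1$ reflex vertices. Index its vertices $1,\dots,k$ counterclockwise, and put $t=\lceil r/3\rceil$.

*Step 1: convex pieces.* Triangulate $H$. At each reflex vertex, choose an incident triangle containing the start of the interior angle bisector, and keep its two sides at that vertex. Erase all diagonals that were not kept.

All angles are now less than $\pi$. So at most $2r\le6t$ diagonals cut $H$ into convex pieces. These diagonals have at most $3r\le9t$ endpoints, which include all reflex vertices. Record them as a list of $6t$ index pairs, with repetitions allowed. There are at most $k^{12t}$ such lists.

*Step 2: the set $A$.* Triangulate each piece by the fan from its vertex of least index. The recorded list determines this new triangulation of $H$ as a graph on the indices. A triangulated polygon is 3-colourable, so there is a set $T$ of $t$ pairwise non-adjacent reflex vertices.

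Let $A$ consist of the other $k-t$ vertices. Reflex vertices are interior to $\operatorname{conv}H$, so $\operatorname{conv}A=\operatorname{conv}H$ and $A$ is occupied.

For $v\in T$, the triangles at $v$ form a hole in which $v$ is reflex and all other vertices belong to $A$. By the Lemma, those vertices, in order, determine $v$. It remains only to record the index of each point of $A$.

*Step 3: the indices.* Cut the cyclic vertex sequence of $H$ just before each endpoint of a kept diagonal. This gives at most $9t$ *runs*, each consisting of consecutive vertices of one convex piece. Delete the points of $T$, each of which is first in its run, and discard empty runs.

The runs have pairwise disjoint convex hulls. Indeed, runs in the same piece are disjoint intervals of a convex polygon. Two different pieces meet in at most a common vertex or side, and the hull of a run meets that vertex or side only in the hull of the run's own points on it.

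By the Claim, we can remove the runs from $A$ one at a time, specifying each by:

* its vertical strip, with at most $k^2$ choices;
* five half-planes, with at most $k^{10}$ choices, since half-planes cut at most $a(a-1)+2\le k^2$ subsets from $a\le k$ points;
* its first point and the index of that point, with at most $k^2$ choices.

The other indices in the run follow from the counterclockwise order around its hull. Pad the list to $9t$ entries; decoding stops when $A$ is exhausted. Together with Step 1, this gives at most $k^{12t}(k^{14})^{9t}=k^{138t}$ words. ∎

*Proof of Theorem 2(b).* Take a regular $m$-gon, where $m=n-1$ is odd, together with its centre $o$. Let $B_j$ count the $j$-sets of polygon vertices whose hull contains $o$.

There are $\binom nk-B_k-B_{k-1}$ convex $k$-holes. Each set counted by $B_{k-1}$ gives $k-1$ non-convex $k$-holes, by inserting $o$ into any one edge. So the number of $k$-holes is at least $\binom nk+(k-2)B_{k-1}-B_k$.

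A $j$-set whose hull misses $o$ consists of some vertex and $j-1$ of the next $(m-1)/2$ vertices. The number of such sets is at most

$$m\binom{(m-1)/2}{j-1}\le j\,2^{1-j}\binom mj.$$

Apply this with $j=k-1$, and use $B_k\le\binom mk=\frac{n-k}{k}\binom m{k-1}$. We obtain

$$(k-2)B_{k-1}-B_k\ \ge\ \frac1k\binom m{k-1}\Big(k^2-k-n-k(k-1)(k-2)\,2^{2-k}\Big).$$

This is positive, because $k^2-k-n\ge2$ by parity, while $k(k-1)(k-2)2^{2-k}<2$ for $k\ge12$. ∎

Whether the true threshold is $O(k^2)$ remains open.
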